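\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[The Alaee-Khuri-Yau Quasi-Local Mass]{A Short Proof of Positivity and Rigidity for the Alaee-Khuri-Yau Quasi-Local Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the positivity and rigidity theorem of Alaee, Khuri, and Yau for their quasi-local mass. The surface Hamiltonian is expressed through a null vector field. One limiting argument and two pointwise identities then yield both the value of the reference term and the bound on the physical term. Rigidity follows by differentiating a scalar identity along the surface. This requires no Killing development, and shows that the data of the surface are those of the given reference embedding.
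\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The problem of assigning an energy to a bounded region of spacetime appears on Penrose's 1982 list \cite{Penrose}. The Hamiltonian approach of Brown-York \cite{BY}, Liu-Yau \cite{LY}, and Wang-Yau \cite{WY} compares the boundary of the region with an isometric copy in flat space. Positivity of these masses is proved by attaching an asymptotically flat exterior, following Shi-Tam \cite{ST}. Recent work on the Wang-Yau mass includes the spinorial rigidity theorems of Chow \cite{Chow}, and a proof of positivity without an exterior for a perturbative class of data by Mondal-Yau \cite{MY}. Alaee, Khuri, and Yau \cite{AKY} introduced an energy measured by null observers, and proved its positivity and rigidity using only the enclosed region. The aim here is to simplify the proof of their theorem.

We first recall the definitions. As in \cite{AKY}, manifolds are smooth, connected, and oriented. Let $(\Sigma,\sigma)$ be a closed spacelike 2-surface in a spacetime $N^{3,1}$ with metric $\langle\cdot,\cdot\rangle$ and connection $D$. For an orthonormal normal frame $\{e_3,e_4\}$, with $e_4$ future timelike, put
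\begin{equation}
\alpha_{e_3}(Y)=\langle D_Ye_3,e_4\rangle,\qquad \vec H=(\Div_\sigma e_3)e_3-(\Div_\sigma e_4)e_4 .
\end{equation}
Assume that $\vec H$ is spacelike. The \textit{mean curvature frame} $\{\tilde e_3,\tilde e_4\}$ has $\tilde e_3=\vec H/|\vec H|$, and we write $\alpha_H=\alpha_{\tilde e_3}$. If $\Sigma$ bounds a spacelike hypersurface with outer unit normal $\nu$, then $\vec H$ is \textit{outward pointing} when $\langle\vec H,\nu\rangle>0$.

An isometric embedding $\iota:\Sigma\hookrightarrow\mathbb R^{3,1}$ and a unit vector $\mathbf a\in\mathbb R^3$ determine the function $u_a=\iota^*(-\mathbf t+a_i\mathbf x^i)$. Let $v=\nabla_\partial u_a$ and $\Delta_\partial u_a$ be its gradient and Laplacian on $\Sigma$, and for $\varepsilon>0$ let $\rho=\sqrt{|v|^2+\varepsilon^2}$. The Hamiltonian density of a frame, and the canonical frame $\{\bar e_3,\bar e_4\}$, are defined by
\begin{equation}\label{density}
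\mathcal H(e_3,u_a)=\rho\langle\vec H,e_3\rangle+\alpha_{e_3}(v),\qquad
\langle\vec H,\bar e_3\rangle>0,\qquad \langle\vec H,\bar e_4\rangle=-\rho^{-1}\Delta_\partial u_a .
\end{equation}
Denote by $\vec H_0$, $\mathcal H_0$, and $\hat e_3$ the counterparts of $\vec H$, $\mathcal H$, and $\bar e_3$ for $\iota(\Sigma)$. The energy is
\begin{equation}\label{energy}
E(\Sigma,\iota,u_a)=\lim_{\varepsilon\to0}\frac1{8\pi}\int_\Sigma\big(\mathcal H_0(\hat e_3,u_a)-\mathcal H(\bar e_3,u_a)\big)dA .
\end{equation}
The pair $(\iota,u_a)$ is \textit{admissible} when two conditions hold.
\begin{itemize}
\item[(A1)] $\vec H_0$ is spacelike, and $\iota(\Sigma)$ bounds a compact spacelike hypersurface $\hat\Omega\subset\mathbb R^{3,1}$.
\item[(A2)] For each regular value $s$ of $u_a$, the Euler characteristic of $\hat\Sigma_s=\hat\Omega\cap\{-\mathbf t+a_i\mathbf x^i=s\}$ equals the number of components of $u_a^{-1}(s)$.
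\end{itemize}
The infimum of $E$ over admissible pairs is $\mathrm{mass}(\Sigma)$. The following is \cite[Theorem 1.1]{AKY}, with a more precise conclusion in part (2).

\begin{theorem}\label{thm1}
Suppose that $N^{3,1}$ satisfies the dominant energy condition. Let $\Omega\subset N^{3,1}$ be a compact spacelike hypersurface with $H_2(\Omega;\mathbb Z)=0$, whose boundary $\Sigma$ has spacelike and outward pointing mean curvature vector.
\begin{enumerate}
\item For every admissible pair, the limit \eqref{energy} exists and $0\le E(\Sigma,\iota,u_a)<\infty$.
\item If $(\iota,u_a)$ is admissible and $E(\Sigma,\iota,u_a)=0$ for all $\mathbf a$, then $|\vec H|=|\vec H_0|$ and $\alpha_H=\alpha_{H_0}$. Thus $(\Sigma,\sigma,\vec H,\alpha)$ arises from Minkowski space, by way of $\iota$ itself.
\item If $\Sigma\subset\mathbb R^{3,1}$ and the inclusion belongs to an admissible pair, then $\mathrm{mass}(\Sigma)=0$.
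\end{enumerate}
\end{theorem}

\begin{remark}\label{rem1}
Two supplements to part (2) are proved at the end of Section \ref{sec4}. First, $\iota$ extends to an isometric immersion of $\Omega$ which preserves the second fundamental form. Second, although the argument in \cite{AKY} uses admissibility for each $\mathbf a$ that it considers, it suffices to have admissibility for one $\mathbf a$ and $E=0$ for all $\mathbf a$.
\end{remark}

The only earlier proof known to us is the original one. It quotes an integral inequality from \cite[Proposition 3.1]{AHK}, passes to the limit in $\varepsilon$ three separate times, and finds the reference term by converting between several normal frames. For rigidity, following \cite{BC,HKK}, it builds a Killing development from three spacetime harmonic functions, shows that the Killing field is timelike, uses three more functions to prove flatness, and then constructs global coordinates.

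The proof below is organized around one identity: a parallel vector field $X$ with tangential part $v$ satisfies $\langle\vec H,X\rangle=-\Delta_\partial u_a$. When $X$ is null, this says that $X$ determines the canonical frame at $\varepsilon=0$, so the reference term needs no separate calculation. Working with a null field also reduces the boundary term of the integral inequality to a few lines, and we prove that inequality in full. Finally, one derivative of the identity gives rigidity, replacing the whole construction described above.

Some ingredients are retained from earlier work. As in \cite{AKY}, nonnegativity comes from Stern's level set method \cite{Stern,BKKS} applied to the spacetime harmonic functions of Hirsch-Kazaras-Khuri \cite{HKK}. The interior identity \eqref{interior}, the exclusion of closed level sets, and the nonvanishing of the gradient in the case of equality go back to \cite{HKK}. Other forms of the boundary identity \eqref{boundary} appear in \cite{AHK,AKY,Tsang}, and convexity in the boost angle is due to Wang-Yau \cite[Proposition 2.1]{WY}. All of these are proved here. Apart from textbook geometry, topology, and elliptic theory, we quote only Sard's theorem for Sobolev functions.

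Section \ref{sec2} treats the limit in $\varepsilon$. Nonnegativity is proved in Section \ref{sec3}, and rigidity in Section \ref{sec4}.

\section{The Hamiltonian of a Null Vector Field}\label{sec2}

In this section the parameter $\varepsilon$ is removed from the problem. From now on we assume (A1), and identify $\Sigma$ with $\iota(\Sigma)$. A vector field $X$ along $\Sigma$ with tangential part $v$ has $\Div_\sigma X=\Delta_\partial u_a+\langle\vec H,X\rangle$. If $X$ is parallel, then
\begin{equation}\label{key}
\langle\vec H,X\rangle=-\Delta_\partial u_a .
\end{equation}
In Minkowski space this applies to $\vec H_0$ and the future null vector $L_a=\partial_{\mathbf t}+a_i\partial_{\mathbf x^i}$, which is the gradient of $-\mathbf t+a_i\mathbf x^i$. We note two consequences.

First, \textit{the set $\tilde\Sigma=\{v\ne0\}$ has full measure in $\Sigma$}. At a zero of $v$ the vector $L_a$ is a null normal, so it is not orthogonal to the spacelike normal $\vec H_0$. Hence $\Div_\sigma v\neq0$ there, and the zero set lies locally in a curve.

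Second, \textit{$\vec H_0$ is outward pointing}. Let $\hat u$ be the restriction of $-\mathbf t+a_i\mathbf x^i$ to $\hat\Omega$, let $\hat{\mathbf n}$ be the future unit normal of $\hat\Omega$, and let $\hat\nu$ be the outer normal of its boundary. Since $L_a=\nabla\hat u+|\nabla\hat u|\hat{\mathbf n}$, the function $\hat u$ has no critical points. Its maximum therefore occurs on the boundary, and there \eqref{key} gives $\langle\vec H_0,\hat\nu+\hat{\mathbf n}\rangle\geq0$. As $\vec H_0$ is spacelike, $\langle\vec H_0,\hat\nu\rangle>0$ at this point, and hence everywhere by connectedness.

Now let $X$ be any Lipschitz vector field along $\Sigma$ with tangential part $v$, which is smooth and future null on $\tilde\Sigma$. It determines a normal frame and a density on $\tilde\Sigma$ by
\begin{equation}\label{hdef}
X=v+|v|e_4,\qquad\langle\vec H,e_3\rangle>0,\qquad h(X)=|v|\langle\vec H,e_3\rangle+\alpha_{e_3}(v).
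\end{equation}

\begin{lemma}\label{limit}
The limit $I=\lim_{\varepsilon\to0}\int_\Sigma\mathcal H(\bar e_3,u_a)dA$ exists and is finite. For each $X$ as above, $h(X)$ is bounded and $I\le\int_\Sigma h(X)dA$, with equality if $X$ satisfies \eqref{key}.
\end{lemma}

\begin{proof}
Given a Lipschitz function $p$ on $\Sigma$, let $f=\sinh^{-1}(p/\rho)$. The frame $e_3=\cosh f\,\tilde e_3+\sinh f\,\tilde e_4$, $e_4=\sinh f\,\tilde e_3+\cosh f\,\tilde e_4$ has connection form $\alpha_H-df$, so its density is
\begin{equation}
\mathcal H_\varepsilon[p]=\rho|\vec H|\cosh f+\alpha_H(v)-v(f).
\end{equation}
The choice $\bar p=-\Delta_\partial u_a/|\vec H|$ gives the canonical frame for every $\varepsilon$. The choice $p=\langle X,\tilde e_3\rangle$ gives $h(X)$ on $\tilde\Sigma$ when $\varepsilon=0$. These two choices coincide if \eqref{key} holds. Since $\rho\cosh f=\sqrt{\rho^2+p^2}$ and
\begin{equation}
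|v(f)|=\frac{|v(p)-p\rho^{-1}v(\rho)|}{\sqrt{\rho^2+p^2}}\le|\nabla_\partial p|+|\nabla_\partial v|,
\end{equation}
the densities are uniformly bounded as $\varepsilon\to0$, and dominated convergence applies to both choices. It remains to compare them for fixed $\varepsilon>0$. Integration by parts gives
\begin{equation}
\int_\Sigma\mathcal H_\varepsilon[p]\,dA=\int_\Sigma\big(\rho|\vec H|\cosh f+f\Delta_\partial u_a+\alpha_H(v)\big)dA .
\end{equation}
The last integrand is convex in $f$, and is least when $\rho|\vec H|\sinh f=-\Delta_\partial u_a$, that is, when $p=\bar p$.
\end{proof}

The lemma applies equally to $\iota(\Sigma)$, whose limit we call $I_0$. Thus the energy exists and is finite, with
\begin{equation}\label{EI}
8\pi E(\Sigma,\iota,u_a)=I_0-I,\qquad I_0=\int_\Sigma h(L_a)\,dA .
\end{equation}

\section{Proof of Nonnegativity}\label{sec3}

This section compares $I$ and $I_0$ with the topology of level sets. Let $g$ be the metric of $\Omega$, let $\mathbf n$ be its future unit normal, and let $k(Y,Y')=\langle D_Y\mathbf n,Y'\rangle$. The dominant energy condition gives $\mu\ge|J|$, where
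\begin{equation}
2\mu=R_g+(\Tr k)^2-|k|^2,\qquad J=\Div k-d\Tr k .
\end{equation}
Let $u$ solve the spacetime harmonic Dirichlet problem
\begin{equation}\label{dirichlet}
\Delta u+(\Tr k)|\nabla u|=0\quad\text{in }\Omega,\qquad u=u_a\quad\text{on }\Sigma .
\end{equation}
We recall why there is a unique solution in $C^{2,1/2}(\Omega)$; compare \cite[Section 4.1]{HKK}. A solution, and likewise a difference of solutions, satisfies a linear equation $\Delta z+\langle b,\nabla z\rangle=0$ with $|b|\le|\Tr k|$. The maximum principle gives uniqueness and $|u|\le\max|u_a|$. The $W^{2,6}$ estimate, followed by the Schauder estimate, then bounds $u$ in $C^{2,1/2}$. The bound is uniform in $\mathbf a$, and remains so when $(k,u_a)$ is replaced by $(tk,tu_a)$ with $0\le t\le1$. Existence follows from the Leray-Schauder theorem \cite[Theorem 11.3]{GT} in $C^1(\Omega)$.

The solution is smooth up to the boundary on $U=\{\nabla u\ne0\}$. Since $\Delta u$ is Lipschitz, $u\in W^{3,q}_{loc}$ in the interior for all $q<\infty$. By a theorem of De Pascale \cite{DP,Figalli}, the critical values of a $W^{3,q}_{loc}$ function of three variables have measure zero if $q>3$. Hence almost every $s$ is \textit{regular}, meaning regular for both $u$ and $u_a$. For such $s$, the set $\Sigma_s=u^{-1}(s)$ is a smooth compact surface, possibly disconnected, with boundary $u_a^{-1}(s)$.

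Set
\begin{equation}
w=|\nabla u|,\qquad X=\nabla u+w\mathbf n,\qquad S=\nabla^2u+wk,
\end{equation}
and on $U$ set
\begin{equation}
\xi=\frac{\nabla u}{w},\qquad Z=S(\xi)=\nabla w+k(\nabla u),\qquad Q=\frac{|S|^2}{2w}+\mu w+J(\nabla u)\ \ge\ \frac{|S|^2}{2w}.
\end{equation}
Equation \eqref{dirichlet} says that $\Tr S=0$. Lemma \ref{limit} applies to the restriction of $X$ to $\Sigma$, and for $Y$ tangent to $U$ we have
\begin{equation}\label{DX}
D_YX=S(Y)+S(Y,\xi)\mathbf n .
\end{equation}

\begin{lemma}\label{identities}
Let $K$ be the Gauss curvature of the level sets of $u$, and let $\kappa$ be the geodesic curvature of their boundaries. Then
\begin{align}
\Div Z&=Q-Kw&&\text{on }U,\label{interior}\\
\langle Z,\nu\rangle&=\kappa|v|-h(X)&&\text{on }\tilde\Sigma.\label{boundary}
\end{align}
\end{lemma}

\begin{proof}
The level sets have second fundamental form $w^{-1}\nabla^2u|_{\xi^\perp}$, and $\nabla^2u(\xi,\cdot)=dw$. The Bochner formula and the Gauss equation therefore read
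\begin{align}
w\Delta w&=|\nabla^2u|^2-|\nabla w|^2+w\,\xi(\Delta u)+w^2\Ric(\xi,\xi),\label{bochner}\\
2w^2\Ric(\xi,\xi)&=(R_g-2K)w^2+(\Delta u-\xi(w))^2-\big(|\nabla^2u|^2-2|\nabla w|^2+\xi(w)^2\big).\notag
\end{align}
Eliminating the Ricci term and inserting $\Delta u=-(\Tr k)w$ gives
\begin{equation}
\Delta w=\frac{|\nabla^2u|^2}{2w}+\frac w2\big(R_g+(\Tr k)^2-2K\big)-\langle\nabla u,\nabla\Tr k\rangle .
\end{equation}
Adding $\Div(k(\nabla u))=\langle k,\nabla^2u\rangle+(\Div k)(\nabla u)$ yields \eqref{interior}.

On $\tilde\Sigma$ let $m=v/|v|$, let $\tau$ be a unit tangent to the level curves of $u_a$, and write $\xi=\sin\theta\,m+\cos\theta\,\nu$, so that $|v|=w\sin\theta$. The outer conormal of the level sets is $\eta=\sin\theta\,\nu-\cos\theta\,m$, and $\kappa=\langle D_\tau\eta,\tau\rangle$. The frame \eqref{hdef} has
\begin{equation}
e_3=\eta+\frac{\cos\theta}{|v|}X .
\end{equation}
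Indeed, the right side is a unit vector orthogonal to $\tau$, $m$, and $X$. Its $\nu$-component $1/\sin\theta$ is positive, so it lies in the same component of the set of spacelike normals as $\vec H$. Now use $X=|v|(m+e_4)$ and $\langle e_3,X\rangle=\langle X,X\rangle=0$, then \eqref{DX}, and lastly $\Tr S=0$:
\begin{align*}
h(X)&=|v|\langle D_\tau e_3,\tau\rangle+\langle D_me_3,X\rangle=|v|\langle D_\tau e_3,\tau\rangle-\langle\eta,D_mX\rangle\\
&=\kappa|v|+\cos\theta\,\big(S(\tau,\tau)+S(m,m)\big)-\sin\theta\,S(m,\nu)\\
&=\kappa|v|-S(\xi,\nu).\qedhere
\end{align*}
\end{proof}

Integrating the two identities gives the main estimate. It uses neither (A2) nor the homology hypothesis.

\begin{proposition}\label{main}
The physical and reference terms satisfy
\begin{equation}\label{mainineq}
I+\int_UQ\,dV\le2\pi\int_{\mathbb R}\chi(\Sigma_s)\,ds,\qquad I_0=2\pi\int_{\mathbb R}\chi(\hat\Sigma_s)\,ds .
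\end{equation}
\end{proposition}

\begin{proof}
Since $|\nabla w|\le|\nabla^2u|$ and $\Delta u$ is Lipschitz, $Z$ is bounded and \eqref{bochner} shows that $\Div Z$ is bounded below on $U$. Let $\phi$ be smooth and nondecreasing, with $\phi=0$ on $(-\infty,1]$ and $\phi=1$ on $[2,\infty)$, and put $\phi_\delta=\phi(w/\delta)$. Then $\phi_\delta Z$ is smooth on $\Omega$, and
\begin{equation}
\langle\nabla\phi_\delta,Z\rangle=\frac{\phi'(w/\delta)}{\delta}\big(|\nabla w|^2+k(\nabla u,\nabla w)\big)\ge-\frac{\phi'(w/\delta)}{4\delta}|k|^2w^2\ge-C\delta .
\end{equation}
Apply the divergence theorem to $\phi_\delta Z$ and let $\delta\to0$. By Fatou's lemma $\Div Z$ is integrable on $U$, and $\int_U\Div Z\,dV\le\int_\Sigma\langle Z,\nu\rangle dA$. In view of Lemma \ref{identities}, this is the inequality in
\begin{equation}\label{GB}
\int_\Sigma h(X)\,dA+\int_UQ\,dV\le\int_UKw\,dV+\int_\Sigma\kappa|v|\,dA=2\pi\int_{\mathbb R}\chi(\Sigma_s)\,ds .
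\end{equation}
The equality follows from the coarea formula and the Gauss-Bonnet theorem on regular level sets. The coarea formula is applicable because $\kappa|v|$ is bounded and $Kw$ has the integrable lower bound $-\Div Z$. Lemma \ref{limit} now gives the first assertion.

For $\hat u$ on $\hat\Omega$, the field $X$ is the parallel field $L_a$, so $S=0$ by \eqref{DX}. Thus $\hat u$ solves \eqref{dirichlet}, and Lemma \ref{identities} applies since $\vec H_0$ is outward pointing. Here $Z=0$ and $Q=0$, so \eqref{GB} is an equality. The second assertion follows from \eqref{EI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}: Nonnegativity]
Let $s$ be regular. Since $H_2(\Omega;\mathbb Z)=0$, a closed component of $\Sigma_s$ would bound a region in the interior of $\Omega$. The maximum principle would force $u\equiv s$ there, contradicting regularity. So each component of $\Sigma_s$ has nonempty boundary, and hence Euler characteristic at most 1. It follows that $\chi(\Sigma_s)$ is at most the number of components of $u_a^{-1}(s)$, which is $\chi(\hat\Sigma_s)$ by (A2). From \eqref{EI} and \eqref{mainineq} we obtain
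\begin{equation}\label{lower}
8\pi E(\Sigma,\iota,u_a)\ge\int_U\frac{|S|^2}{2w}\,dV\ge0 .
\end{equation}
This proves part (1).
\end{proof}

\section{Proof of Rigidity}\label{sec4}

In this section the case of equality is reduced to a computation at a single point of $\Sigma$. We write $X_a$ for the field $X$ of Section \ref{sec3} associated with $\mathbf a$.

\begin{proof}[Proof of Theorem \ref{thm1}: Rigidity]
In part (3) the inclusion has zero energy, while all admissible pairs have nonnegative energy by part (1). So the mass is zero.

For part (2), inequality \eqref{lower} gives $S=0$ on $U$ for each $\mathbf a$. Then $Z=0$, so $|\nabla\log w|\le|k|$ on $U$, and $w$ cannot reach zero along a path starting in $U$. As $U\supset\tilde\Sigma$ is nonempty, $U=\Omega$. By \eqref{DX}, $X_a$ is a parallel future null field. Hence \eqref{key} gives
\begin{equation}\label{match}
\langle\vec H,X_a\rangle=-\Delta_\partial u_a=\langle\vec H_0,L_a\rangle\quad\text{on }\Sigma .
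\end{equation}
Differentiating along a unit vector $Y\in T_x\Sigma$, we find that for all $\mathbf a$
\begin{equation}\label{derivative}
\langle D_Y\vec H,X_a\rangle=\langle D_Y\vec H_0,L_a\rangle .
\end{equation}

Let $\tilde e_4^{\,0}$ be the timelike member of the mean curvature frame of $\iota(\Sigma)$ at $x$. For either sign, $\pm Y+\tilde e_4^{\,0}$ is future null, so it equals $cL_a$ for some $\mathbf a$ and some $c>0$. The vector $cX_a(x)$ is future null, has tangential part $\pm Y$, and is orthogonal to $\vec H$ by \eqref{match}. It must therefore be $\pm Y+\tilde e_4$. Thus \eqref{derivative} becomes
\begin{equation}
\pm\langle D_Y\vec H,Y\rangle+|\vec H|\,\alpha_H(Y)=\pm\langle D_Y\vec H_0,Y\rangle+|\vec H_0|\,\alpha_{H_0}(Y).
\end{equation}
Subtract these two equations and sum over an orthonormal basis of $T_x\Sigma$. Since $\Div_\sigma\vec H=|\vec H|^2$, and likewise for $\vec H_0$, the result is $|\vec H|=|\vec H_0|$. Adding the two equations then gives $\alpha_H=\alpha_{H_0}$. So the isometry of normal bundles which matches the mean curvature frames carries $\vec H$ to $\vec H_0$ and preserves the connection.
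\end{proof}

The theorem is now proved. We close with the two supplements from Remark \ref{rem1}.

\begin{proof}[Extension of $\iota$ to $\Omega$]
By \eqref{match} and $|\vec H|=|\vec H_0|$, the future null vectors $X_a$ and $L_a$ have the same components along $\Sigma$ in the respective mean curvature frames. Hence $\langle X_a,X_b\rangle=\langle L_a,L_b\rangle$ on $\Sigma$, and so on $\Omega$. Choose four directions whose vectors $L_1,\dots,L_4$ form a basis, with solutions $u^j$ of \eqref{dirichlet} and null fields $X_j$. Define $F:\Omega\to\mathbb R^{3,1}$ by $\langle F,L_j\rangle=u^j$. Then $F|_\Sigma=\iota$ and $\langle dF(Y),L_j\rangle=\langle Y,X_j\rangle$. Thus $dF$ is the restriction to $T\Omega$ of the parallel isometry $X_j\mapsto L_j$, and $F$ induces both $g$ and $k$.
\end{proof}

\begin{proof}[Rigidity with one admissible direction]
Suppose that $E=0$ for all $\mathbf a$, and that one pair $(\iota,u_a)$ is admissible. Condition (A1) does not involve $\mathbf a$, so Proposition \ref{main} holds in every direction. Let $\mathcal A$ be the set of unit vectors $\mathbf a$ for which $S\equiv0$. It contains the admissible direction. It is closed, because uniqueness and the uniform $C^{2,1/2}$ bound make $u\in C^2(\Omega)$ depend continuously on $\mathbf a$. If $\mathcal A$ is also open, then every $X_a$ is parallel and the proof above applies from \eqref{match} on.

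Let $\mathbf a\in\mathcal A$, so that $U=\Omega$. At a zero of $v$ we have $X_a=\nu(u)\nu+|\nu(u)|\mathbf n$. By \eqref{key}, the nonzero number $\nu(u)$ has the sign of $-\Delta_\partial u_a$ there, and the same is true of $\hat\nu(\hat u)$. Consequently the sections
\begin{equation}
V_t=\big(v,\,(1-t)\nu(u)+t\hat\nu(\hat u)\big),\qquad0\le t\le1,
\end{equation}
of $T\Sigma\oplus\mathbb R$ vanish nowhere. This property and $U=\Omega$ persist for nearby directions.

Fix such a direction and a regular value $s$, and put $B=\{u_a\le s\}\subset\Sigma$. The oriented plane bundle $(\nabla u)^\perp$ is defined on all of $\{u\le s\}$, so its Euler number on the boundary $\Sigma_s\cup B$ is zero. Relative to the unit tangent $\tau$ of $\partial B$, its Euler number on $\Sigma_s$ is $\chi(\Sigma_s)$ by the Poincar\'e-Hopf theorem. Hence $V_0^\perp$ has relative Euler number $-\chi(\Sigma_s)$ on $B$. In the same way $V_1^\perp$ has relative Euler number $-\chi(\hat\Sigma_s)$. Since $\tau\perp V_t$ for all $t$, the two numbers agree. Proposition \ref{main} now yields \eqref{lower} for this direction, and $E=0$ forces $S\equiv0$ as before. So $\mathcal A$ is open.
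\end{proof}

\end{document}
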